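\documentclass{amsart}
\usepackage{amssymb}

\title{Non-Crossing Bases without Straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Pylyavskyy showed that Non-Crossing Tableaux and Bitableaux label bases of Specht modules and of spaces of bideterminants. We give a short proof from first principles, valid over any commutative ring. It uses no straightening law, no standard basis and no dimension count. A single substitution in a polynomial takes their place.
\end{abstract}

\maketitle

\section{Introduction}

Standard tableaux have been used to label bases since the work of Young and Specht. For products of minors the basic result is the standard basis theorem of Doubilet, Rota and Stein \cite{DRS}, see also \cite{DKR}. A short proof was given by Swan \cite{Sw}. In these works the spanning property comes from a straightening law, that is, from a family of determinantal identities and an argument that their repeated use terminates.

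Pylyavskyy \cite{P} found that non-crossing objects can replace the standard ones. He proved that Non-Crossing Tableaux give a basis of each Specht module \cite[Theorem 11]{P}, and that Non-Crossing Bitableaux give a basis of the space of bideterminants of any given content \cite[Theorem 18 and its proof]{P}. His results on Grassmannians, Schubert varieties and $GL_n$ are derived from the second theorem. He shows independence by a triangular evaluation, treats repeated entries by cloning rows and columns, and gets spanning by counting against the standard basis.

Petersen, Pylyavskyy and Speyer \cite{PPS} obtained non-crossing bases of the algebra of flag minors from leading terms and triangulations of the Gelfand--Tsetlin cone. Santos, Stump and Welker \cite{SSW} gave another treatment of the combinatorics in the Grassmannian case. The algebraic input of \cite{PPS} is the theorem that flag minors form a sagbi basis \cite[Theorem 14.11]{MS}, which is again proved there by straightening. So each of these proofs has the classical theory underneath it.

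We remove that layer. A product of flag minors does not change when a row of the matrix is subtracted from the next row. This property alone forces the lowest monomial of a polynomial to satisfy the Yamanouchi inequalities (Lemma \ref{key}). Matching parentheses then produces a Non-Crossing Tableau with the same lowest monomial; we subtract and repeat. The only outside fact in the proof of the main result, Theorem \ref{bi}, is the Cauchy--Binet formula.

Several ingredients are borrowed. The parenthesis matching is from \cite{P}, and the use of leading terms for non-crossing bases is from \cite{PPS}. Repeated cancellation of a leading term is the subduction of \cite{RS}. Reading exponents by successive division and restriction is the valuation used by Okounkov \cite{O}. The substitution of Section \ref{sec:bi} is a graded form of the one by which Swan proves independence \cite[Theorem 5.3]{Sw}, and the grading is in the spirit of Grosshans' filtration \cite{G}. The statement of Lemma \ref{key} also follows from the classical theory. Our contribution is its direct proof, together with the observation that it suffices for spanning, for bitableaux as well as for tableaux.

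Section \ref{sec:tab} treats tableaux and Section \ref{sec:bi} treats bitableaux. Section \ref{sec:app} deduces the bases for Specht modules, $GL_n$-modules and Schubert varieties. Section \ref{sec:end} contains closing comments. Throughout, $\Bbbk$ is a non-zero commutative ring and $[n]=\{1,\dots,n\}$.

\section{Non-Crossing Tableaux and Flag Minors} \label{sec:tab}

\subsection{Background on Non-Crossing Tableaux}

A {\it column} is a non-empty subset of $[n]$, written as $b_1<b_2<\cdots$ from top to bottom. A {\it tableau} $T$ is a finite multiset of columns. Its $r$-th {\it row} is the multiset of the $r$-th entries of its columns. Its {\it shape} $\lambda=(\lambda_1,\dots,\lambda_n)$ lists the sizes of the rows, and its {\it content} is the multiset of all its entries.

\begin{definition} \label{def}
A {\it crossing} consists of two columns $b,c$ and an index $r$ such that
$$b_r<c_r<b_{r+1}<c_{r+1},$$
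where $c_{r+1}=\infty$ if $c$ has exactly $r$ entries. A tableau is {\it non-crossing}, or an NCT, if the ties between its equal entries can be broken so that there is no crossing in the resulting total order.
\end{definition}

For distinct entries this is the definition of \cite[Section 2.2]{P}, in the form that does not complete $\lambda$ to a rectangle. For repeated entries it gives the Semi-Noncrossing Tableaux of \cite[Definition 12]{P}: the different ways of breaking ties are related by the Young subgroup of the content.

The {\it row matrix} of $T$ is the $n\times n$ matrix $A(T)=(a_{rj})$, where $a_{rj}$ is the number of $j$'s in row $r$. Every entry of row $r+1$ stands under its own smaller entry of row $r$, so
\begin{equation} \label{yam}
\sum_{j\le m}a_{r+1,j}\ \le\ \sum_{j<m}a_{rj}\qquad (1\le r<n,\ 1\le m\le n).
\end{equation}
Call a matrix of non-negative integers {\it Yamanouchi} if it satisfies \eqref{yam}.

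\begin{lemma} \label{match}
Every Yamanouchi matrix $A$ is the row matrix of exactly one NCT.
\end{lemma}

\begin{proof}
The matrix $A$ prescribes the rows. It remains to place each entry of row $r+1$ under its own smaller entry of row $r$, for every $r$. Once ties are broken, the absence of crossings is equivalent to the following rule:
\begin{quote}
taken in increasing order, each entry of row $r+1$ goes under the last free entry of row $r$ that precedes it.
\end{quote}
Indeed, a crossing says exactly that $c_r$ was free when $b_{r+1}$ was placed, and was passed over.

For existence, break ties so that equal entries in lower rows come first. A copy of $m$ in row $r+1$ is then preceded in row $r$ by exactly the $\sum_{j<m}a_{rj}$ entries smaller than $m$. When its turn comes, fewer than $\sum_{j\le m}a_{r+1,j}$ of them are occupied. By \eqref{yam} one is free, so the rule produces an NCT.

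For uniqueness, note that in any NCT the ties between rows $r$ and $r+1$ must be broken in this way. Otherwise some copy of $m$ in row $r$ is followed by a copy of $m$ in row $r+1$, and the rule puts the first such copy under another $m$. Hence $A$ determines how consecutive rows interleave, and the rule determines the tableau.
\end{proof}

For example, the rows $\{1,2\}$, $\{3,3\}$, $\{4,5\}$ give the NCT with columns $134$ and $235$.

\subsection{Background on Flag Minors}

Let $Z=(z_{rj})$ be an $n\times n$ matrix of variables, with rows $z_1,\dots,z_n$. For $I\subseteq[n]$ let $p_I$ be the minor of $Z$ on the first $|I|$ rows and the columns $I$. For a tableau $T$ put $P_T=\prod_{I\in T}p_I$.

Let $\sigma_r$ be the substitution $z_{r+1}\mapsto z_{r+1}-z_r$. For $\lambda\in\mathbb Z_{\ge0}^n$ let $U_\lambda$ be the module of polynomials in $\Bbbk[Z]$ that are homogeneous of degree $\lambda_r$ in $z_r$ for each $r$, and are fixed by $\sigma_1,\dots,\sigma_{n-1}$. A minor $p_I$ that uses row $r+1$ also uses row $r$, so $\sigma_r$ fixes it. Thus $P_T\in U_\lambda$ for every $T$ of shape $\lambda$.

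List the variables column by column, starting from the last column:
\begin{equation} \label{list}
z_{1n},z_{2n},\dots,z_{nn},\quad z_{1,n-1},\dots,z_{n,n-1},\quad\dots,\quad z_{11},\dots,z_{n1}.
\end{equation}
Of two monomials, the {\it lower} is the one with the smaller exponent at the first variable where they differ. This order respects multiplication. The lowest term of $p_I$ is its diagonal term: it takes the last column of $I$ from the last available row, and so on. Writing $z^A=\prod z_{rj}^{a_{rj}}$, we get
\begin{equation} \label{low}
P_T=z^{A(T)}+\text{higher monomials}.
\end{equation}

\subsection{The Basis Property}

\begin{theorem} \label{tab}
The polynomials $P_T$, for $T$ an NCT of shape $\lambda$, form a basis of $U_\lambda$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma} \label{key}
If $z^A$ is the lowest monomial of a non-zero $f\in U_\lambda$, then $A$ is Yamanouchi.
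\end{lemma}

\begin{proof}
Fix $r$ and $m$. Go through the list \eqref{list}, at each variable dividing the polynomial by the highest possible power of that variable and then setting the variable to zero. The exponents removed are the entries of $A$. The polynomial stays non-zero and homogeneous in each row. It also stays fixed by $\sigma_r$, where discarded variables are read as $0$. Indeed, $z_{rj}$ is discarded before $z_{r+1,j}$ is reached, so $\sigma_r$ always fixes the current variable and commutes with both operations.

Stop after dividing by the power of $z_{rm}$, before setting $z_{rm}$ to zero. What remains of rows $r$ and $r+1$ is
$$u=(z_{r1},\dots,z_{rm}),\qquad v=(z_{r+1,1},\dots,z_{r+1,m}).$$
Suppressing the other rows, we have a non-zero polynomial $g(u,v)=g(u,v-u)$. It is homogeneous of degree $d=\sum_{j<m}a_{rj}$ in $u$ and of degree $e=\sum_{j\le m}a_{r+1,j}$ in $v$. For a new variable $s$ these properties give
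$$g(u+sv,\,u)\;=\;g(u+sv,\,-sv)\;=\;(-s)^e\,g(u+sv,\,v).$$
The left side has degree at most $d$ in $s$. On the right side the coefficient of $s^e$ is $\pm g(u,v)\ne0$. Hence $e\le d$, which is \eqref{yam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tab}]
By \eqref{low} and Lemma \ref{match}, the $P_T$ in question have distinct lowest monomials, each with coefficient $1$. So they are independent.

Let $f\in U_\lambda$ have lowest term $cz^A$. By Lemmas \ref{key} and \ref{match} there is an NCT $T$ with $A(T)=A$, and its shape is $\lambda$. Then $f-cP_T\in U_\lambda$ involves only monomials higher than $z^A$. There are finitely many monomials of degree $|\lambda|$, so repeating this step reduces $f$ to zero.
\end{proof}

\section{Non-Crossing Bitableaux} \label{sec:bi}

\subsection{Background on Bideterminants}

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables, and let $(I|J)$ be its minor on rows $I$ and columns $J$. A {\it bitableau} is a pair $(T,T')$ of tableaux of the same shape. List the columns $I_1,I_2,\dots$ of $T$ and $J_1,J_2,\dots$ of $T'$ by decreasing length. Columns of equal length are ordered by a fixed rule; \cite{P} compares the last entries in which they differ, but any rule will do. The {\it bideterminant} of the pair is
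$$(T|T')=(I_1|J_1)(I_2|J_2)\cdots.$$
The bitableau is {\it non-crossing} if $T$ and $T'$ are NCT. Its {\it content} is the pair of contents of $T$ and $T'$.

Let $V(\alpha,\beta)$ be the span of all products of minors whose row indices form the multiset $\alpha$ and whose column indices form the multiset $\beta$. The variables are themselves minors, so the $V(\alpha,\beta)$ are the homogeneous components of $\Bbbk[X]$ for the grading by row and column degrees.

\subsection{The Basis Property}

We come to the main theorem.

\begin{theorem} \label{bi}
The bideterminants of the non-crossing bitableaux of content $(\alpha,\beta)$ form a basis of $V(\alpha,\beta)$.
\end{theorem}

Take a second $n\times n$ matrix of variables $Y$, with rows $y_1,\dots,y_n$, and variables $t_1,\dots,t_n$. In $f\in\Bbbk[X]$ substitute
$$x_{ij}=\sum_{r=1}^n t_r\,y_{ri}\,z_{rj},$$
and write the result as $\sum_\mu t^\mu f_\mu(Y,Z)$. Then $f_\mu$ is homogeneous of degree $\mu_r$ in $y_r$ and in $z_r$. Taking $Y$ to be the identity and all $t_r=1$ recovers $f(Z)$. So if $f\neq0$ there is a lexicographically largest $\lambda$ with $f_\lambda\ne0$. Call $t^\lambda f_\lambda$ the {\it top term} of $f$.

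By the Cauchy--Binet formula, $(I|J)$ becomes
$$\sum_{|K|=|I|}\Big(\prod_{r\in K}t_r\Big)\det Y_{K,I}\,\det Z_{K,J}.$$
The top term comes from $K=\{1,\dots,|I|\}$. Multiplying, we find that for a bitableau of shape $\lambda$
\begin{equation} \label{top}
\text{the top term of }(T|T')\text{ is }\ t^\lambda P_T(Y)P_{T'}(Z).
\end{equation}

\begin{lemma} \label{inv}
If $t^\lambda f_\lambda$ is the top term of $f$, then $f_\lambda$ is fixed by each $\sigma_r$ acting on $Z$ alone, and by each $\sigma_r$ acting on $Y$ alone.
\end{lemma}

\begin{proof}
The substitutions
$$z_{r+1}\mapsto z_{r+1}-z_r\qquad\text{and}\qquad y_r\mapsto y_r-\frac{t_{r+1}}{t_r}\,y_{r+1}$$
both subtract $t_{r+1}y_{r+1,i}z_{rj}$ from $x_{ij}$, so they have the same effect on $\sum_\mu t^\mu f_\mu$. The first turns the coefficient of $t^\lambda$ into $\sigma_rf_\lambda$. The second leaves that coefficient unchanged, because multiplication by $t_{r+1}/t_r$ lowers exponents lexicographically. This proves the claim for $Z$, and the claim for $Y$ is symmetric.
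\end{proof}

\begin{proof}[Proof of Theorem \ref{bi}]
Each bideterminant lies in the component given by its content. So it is enough to show that all non-crossing bideterminants together form a basis of $\Bbbk[X]$.

Let $f\neq0$ be homogeneous, with top term $t^\lambda f_\lambda$. By Lemma \ref{inv}, we may apply Theorem \ref{tab} over the ring $\Bbbk[Y]$ and write $f_\lambda=\sum c_{T'}(Y)P_{T'}(Z)$. This expansion is unique, so each $c_{T'}$ inherits the homogeneity and invariance of $f_\lambda$ in $Y$. Applying Theorem \ref{tab} to the $c_{T'}$ gives
$$f_\lambda=\sum c_{T,T'}\,P_T(Y)P_{T'}(Z),\qquad c_{T,T'}\in\Bbbk,$$
summed over pairs of NCT of shape $\lambda$. By \eqref{top}, the difference $f-\sum c_{T,T'}(T|T')$ is zero or has a top term with smaller exponent. Only finitely many exponents have $|\lambda|=\deg f$, so spanning follows by induction.

In a non-trivial combination of non-crossing bideterminants, let $\lambda$ be the lexicographically largest shape that occurs. By \eqref{top}, the coefficient of $t^\lambda$ is a non-trivial combination of the products $P_T(Y)P_{T'}(Z)$. These are independent by Theorem \ref{tab}, so the combination is not zero.
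\end{proof}

\section{Representations and Coordinate Rings} \label{sec:app}

The other basis theorems of \cite{P}, numbered there 11, 24, 26 and 32, follow from Theorem \ref{tab}.

Let $D_\lambda$ be the span of the $P_T$ over all tableaux of shape $\lambda$. Over $\mathbb C$ this is the usual model of the irreducible $GL_n$-module of highest weight $\lambda$. For $\lambda\vdash n$, the Specht module $S^\lambda$ is the span of the polynomials
$$\Delta_T=\prod_{I\in T}\ \prod_{i<j\text{ in }I}(\xi_i-\xi_j),$$
over all tableaux of shape $\lambda$ and content $[n]$. (In \cite{P} the Specht module is first identified with a module attached to a rectangular completion of $\lambda$. We work with $S^\lambda$ itself.)

\begin{corollary}
The $P_T$ for NCT of shape $\lambda$ form a basis of $D_\lambda$. The $\Delta_T$ for NCT of shape $\lambda$ and content $[n]$ form a basis of $S^\lambda$.
\end{corollary}

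\begin{proof}
The first claim holds since $D_\lambda$ lies in $U_\lambda$ and contains the basis of Theorem \ref{tab}. For the second, pass to the component of $D_\lambda$ of degree one in every column of $Z$. The substitution $z_{rj}\mapsto\xi_j^{\,r-1}$ sends distinct monomials of this kind to distinct monomials, so it is injective on the component. By Vandermonde's formula it sends $P_T$ to $\pm\Delta_T$.
\end{proof}

Now let $\Bbbk=\mathbb C$ and $I=\{i_1<\dots<i_m\}\subseteq[n]$. The Schubert variety $X_I$ consists of the $m$-dimensional subspaces $W\subseteq\mathbb C^n$ with $\dim(W\cap\mathbb C^{i_r})\ge r$ for all $r$. For $I=\{n-m+1,\dots,n\}$ it is the whole Grassmannian. Call a tableau {\it relevant} if all its columns have length $m$ and all entries of row $r$ are at most $i_r$, for every $r$.

\begin{corollary}
The $P_T$ for relevant NCT form a basis of the homogeneous coordinate ring of $X_I$.
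\end{corollary}

\begin{proof}
The points of $X_I$ are the row spaces of the $m\times n$ matrices of rank $m$ with $z_{rj}=0$ for $j>i_r$. So the coordinate ring is obtained from $\bigoplus_d D_{(d^m)}$ by setting these variables to zero. If $j_r>i_r$ for some $r$, then $p_J$ becomes zero, since its first $r$ rows vanish in its last $m-r+1$ columns. Hence the relevant NCT span. Their lowest monomials \eqref{low} survive, so they remain independent.
\end{proof}

\section{Concluding Remarks} \label{sec:end}

\begin{remark}
The breaking of ties in Definition \ref{def} matters. Sections 3 and 4 of \cite{P} also describe the non-crossing condition by strict inequalities between the entries themselves. Read literally, that condition is weaker when entries repeat. It allows all three terms of
$$p_{123}p_{345}-p_{134}p_{235}+p_{135}p_{234}=0,$$
while the last term is not Semi-Noncrossing. Our theorems imply spanning for the larger family too. For independence one needs the Semi-Noncrossing Tableaux, which are the objects counted in \cite{P}.
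\end{remark}

\begin{remark}
The non-crossing condition entered only through Lemma \ref{match}. Theorems \ref{tab} and \ref{bi} therefore hold for any family containing exactly one tableau for each Yamanouchi matrix. Sorting the rows gives the semistandard tableaux, so the standard basis theorem is a by-product. The argument applies equally to the variant of the non-crossing rule adopted in \cite{PPS}.
\end{remark}

The proofs are algorithms: they expand any bideterminant in the non-crossing basis, with integer coefficients, by successive subtraction. However, they operate on polynomials and not on diagrams. They do not settle the following problem from \cite{P}.

\begin{question}
Can the expansion be computed by an explicit terminating rule that changes two columns at a time?
\end{question}

\end{document}
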